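\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\cA}{\mathcal{A}_r}
\newcommand{\cB}{\mathcal{B}_r}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}

\title{A short proof of ergodicity for an infinite particle system with locally conserved energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Inglis, Neklyudov and Zegarli\'nski proved that a degenerate model of heat conduction on $\Z^N$ converges to each of its Gaussian equilibria at a polynomial rate. We deduce their theorem from It\^o's formula for the energy of one site and the Cauchy-Schwarz inequality. The argument uses neither commutators nor reversibility, and it gives the optimal rate $t^{-N/2}$ in place of $t^{-N/4}$ for the same class of functions. Their Liggett-Nash inequalities then follow by reversing the noise in time.
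\\

\noindent Keywords: locally conserved quantities, linear stochastic flows, ergodicity, Liggett-Nash inequality.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the long-time behaviour of the Markov semigroup $(P_t)_{t\geq0}$ with generator
\begin{equation}\label{gen}
\cL=\frac{b^2}{4}\sum_{i\in\Z^N}\sum_{j\sim i}(x_i\partial_j-x_j\partial_i)^2,\qquad b>0.
\end{equation}
Each term rotates a pair of neighbouring coordinates and conserves their energy $x_i^2+x_j^2$. Dynamics of this kind serve as models of heat conduction, see \cite{GKR}.

The main result of Inglis, Neklyudov and Zegarli\'nski \cite[Corollary 7.2 and Proposition 7.4]{INZ} is that $(P_t)_{t\geq 0}$ is ergodic for every centred i.i.d.\ Gaussian measure $\mu$. Quantitatively, if $\sum_i\|\partial_if\|_{L^2(\mu)}<\infty$, then $\mu|\nabla P_tf|^2$, the variance of $P_tf$ and the entropy of $(P_tf)^2$ are all $O(t^{-N/4})$. Their proof first obtains reversibility from a Trotter formula, strong continuity from the theory of weakly continuous semigroups, and symmetry in a Sobolev space from commutation relations. A semigroup interpolation involving $[\partial_i,\cL]$ then produces a system of inequalities for the numbers $\mu|\partial_iP_tf|^2$, which is compared with the heat equation. We are not aware of another proof. A quantum version of the result is given in \cite{MZ}.

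For other conservative systems, algebraic decay has been derived from Nash inequalities \cite{BZ}, from spectral gaps in finite volume \cite{JLQY, LY, GY}, or from attractiveness \cite{Lig, Deu}. The work closest in method to ours is that of Chazottes, Collet and Redig \cite{CCR}. For the symmetric exclusion process, among others, they follow a single discrepancy through a coupling, and then apply a functional inequality for the invariant measure. We follow the same plan, with the usual synchronous coupling.

The stochastic equation behind \eqref{gen} is linear. Hence a perturbation $h\in\ell^2$ of the initial condition evolves as another solution $Y(t,h)$, and its mean energy spreads by the heat equation. In particular,
\begin{equation}\label{idea}
\E\,Y_j(t,h)^2\leq Ct^{-N/2}|h|^2 .
\end{equation}
The derivative of $P_tf$ in the direction $h$ is $\sum_j\E[\partial_jf(Y(t,x))\,Y_j(t,h)]$. Applying the Cauchy-Schwarz inequality and \eqref{idea} to each term proves the theorem. It matters that $h$ is arbitrary, and not a discrepancy at one site, since this is what controls the whole gradient at once. The same heat equation, together with conservation of energy, also shows that $\mu$ is invariant.

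The heat equation itself is well known. It is the one-particle case of the duality in \cite{GKR}, and it appears in \cite[Remark 7.3]{INZ}, where it serves only to discuss optimality. It is also standard to view random rotations as a process of orthogonal matrices, as for Kac's walk (see \cite{Oli}), and to use the fact that a linear dynamics keeps Gaussian laws Gaussian once the noise is fixed (see \cite{Ber}). Our contribution is to show that these facts alone give the upper bound for general functions. The better exponent is a by-product. It could also be extracted from \cite{INZ}, by applying Lemma 7.1 there to $P_tf$ in the proof of Corollary 7.2.

The operator \eqref{gen} is the case ${\bf M}=b\,{\bf Id}$ of \cite{INZ}, which is the case in which ergodicity and the Liggett-Nash inequalities are proved there. We do not discuss the other dynamics constructed in that paper, and we use none of its results.

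The paper is arranged as follows. Section \ref{system} fixes the notation and states the textbook facts that we need. In Section \ref{invariant} we prove invariance of the Gaussian measures, and in Section \ref{ergodicity} the main theorem and its optimality. The last two sections are not needed for this. They recover the accompanying results of \cite{INZ}: symmetry and the bound on a single derivative in Section \ref{symmetry}, and the Liggett-Nash inequalities in Section \ref{nash}.

\section{The system}\label{system}

\paragraph{\textit{The Lattice:}}
For $i,j\in\Z^N$ we write $i\sim j$ if $|i-j|_1=1$. Let $(\triangle u)_j=\sum_{i\sim j}(u_i-u_j)$, and let $p_t(i,j)$ be the kernel of $e^{tb^2\triangle}$. It is symmetric and non-negative, and its rows sum to $1$. Fourier inversion gives
\begin{equation}\label{kernel}
p_t(i,j)\leq\kappa_t:=p_t(0,0)=\left(\int_{-1/2}^{1/2}e^{-2b^2t(1-\cos2\pi\beta)}d\beta\right)^N\leq\frac{A^N}{t^{N/2}},
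\end{equation}
where $A=b^{-1}\sup_{s>0}\sqrt s\int_{-1/2}^{1/2}e^{-2s(1-\cos2\pi\beta)}d\beta$ is the constant of \cite{INZ}. On the range of integration $8\beta^2\leq1-\cos2\pi\beta\leq2\pi^2\beta^2$. Thus $A<\infty$, and there is $c>0$ such that $\kappa_t\geq ct^{-N/2}$ for $t\geq1$.

\paragraph{\textit{The Configuration Space:}}
For $\alpha\geq0$, let $E_\alpha$ be the Hilbert space of $x\in\R^{\Z^N}$ with $|x|_{E_\alpha}^2=\sum_ix_i^2e^{-\alpha|i|_1}<\infty$. Configurations lie in $E_\alpha$ for a fixed $\alpha>0$. Perturbations lie in $E_0=\ell^2$, whose norm, inner product and standard basis are denoted by $|\cdot|$, $\langle\cdot,\cdot\rangle$ and $(\delta_i)$. Series over $\Z^N$ are summed along the sets $\{|i|_1\leq n\}$.

\paragraph{\textit{The Gibbs Measure:}}
Fix $r>0$. Let $\mu$ be the law on $E_\alpha$ of independent centred Gaussian coordinates of variance $\sigma^2=r/b$ (this is $\mu_{r\bf G}$ in \cite{INZ}). Put $\nabla f=(\partial_if)_{i\in\Z^N}$ and
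\[
\cA(f)=\Big(\sum_i\mu|\partial_if|^2\Big)^{1/2},\qquad
\cB(f)=\sum_i\big(\mu|\partial_if|^2\big)^{1/2}.
\]
Let $\cC$ be the set of bounded $C^1$ functions of finitely many coordinates with bounded derivatives. The Gaussian Sobolev space $\X_r\subset L^2(\mu)$ is the completion of $\cC$ for the norm given by $|f|_{\X_r}^2=\mu f^2+b^{-1}\cA(f)^2$. For $f\in\X_r$, the Gaussian Poincar\'e and logarithmic Sobolev inequalities \cite{Gro} state that
\begin{equation}\label{gross}
\mu(f-\mu f)^2\leq\sigma^2\cA(f)^2,\qquad
\mu\Big(f^2\log\frac{f^2}{\mu f^2}\Big)\leq2\sigma^2\cA(f)^2.
\end{equation}

\paragraph{\textit{The System:}}
For $i\sim j$, let $W_{ij}=-W_{ji}$ be standard Brownian motions, independent for distinct edges. The diffusion with generator \eqref{gen} solves $dY_j=b\sum_{i\sim j}Y_i\circ dW_{ij}$, or in It\^o form
\begin{equation}\label{sde}
dY_j=-Nb^2Y_j\,dt+b\sum_{i\sim j}Y_i\,dW_{ij},\qquad Y(0)=x.
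\end{equation}
The drift is a multiple of $Y$. The diffusion coefficient is linear in $Y$, and its squared Hilbert-Schmidt norm in $E_\alpha$ is
\[
b^2\sum_j\sum_{i\sim j}Y_i^2e^{-\alpha|j|_1}\leq2Nb^2e^{\alpha}|Y|_{E_\alpha}^2 .
\]
The basic theory of equations with Lipschitz coefficients in a Hilbert space \cite[Theorem 7.4 and Chapter 9]{DZ} therefore applies for every $\alpha\geq0$. It gives a unique continuous solution $Y(t,x)$ in $E_\alpha$. This solution is a Markov process, is the mean square limit of the Picard iterates, and satisfies $\E|Y(t,x)|_{E_\alpha}^2\leq C_t|x|^2_{E_\alpha}$. We set $P_tf(x)=\E f(Y(t,x))$.

By uniqueness the solution is linear in $x$. Define the random matrix $O_t(j,i)=Y_j(t,\delta_i)$. Approximating $x\in E_\alpha$ by its truncations, we get
\begin{equation}\label{matrix}
Y_j(t,x)=\sum_iO_t(j,i)\,x_i\qquad\text{in }L^2(\mathbb P).
\end{equation}

\section{Invariant measure}\label{invariant}

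The following lemma is the only stochastic computation needed for the main theorem.

\begin{lem}\label{energy}
For $h\in\ell^2$, $j\in\Z^N$ and $t\geq0$,
\begin{equation}\label{heat}
\E\,Y_j(t,h)^2=\sum_ip_t(i,j)\,h_i^2\leq\kappa_t|h|^2.
\end{equation}
Moreover, $O_t$ is almost surely an orthogonal operator on $\ell^2$.
\end{lem}

\begin{proof}
Write $Y=Y(t,h)$. By It\^o's formula,
\begin{equation}\label{ito}
d(Y_j^2)=\sum_{i\sim j}\Big(b^2(Y_i^2-Y_j^2)\,dt+2bY_iY_j\,dW_{ij}\Big).
\end{equation}
The sum of \eqref{ito} over $j$ is It\^o's formula for the squared norm of the $\ell^2$-valued process $Y$. The summand is antisymmetric in $(i,j)$, so $|Y(t,h)|=|h|$ almost surely.

In particular the integrands in \eqref{ito} are bounded. Taking expectations, we see that $u_j=\E Y_j^2$ is a bounded solution of $u'=b^2\triangle u$. As $\triangle$ is a bounded operator on $\ell^\infty$, this gives \eqref{heat}.

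Conservation of the norm for $h=\delta_i$ and $h=\delta_i+\delta_k$ shows that the columns of $O_t$ are almost surely orthonormal. Thus $O_t$ is an isometry. The projection of $\delta_j$ onto its closed range has squared norm $\sum_iO_t(j,i)^2\leq1$. By \eqref{heat}, the mean of this quantity is $\sum_ip_t(i,j)=1$. Hence almost surely the range contains every $\delta_j$, and $O_t$ is onto.
\end{proof}

Next we recall, with a proof, how a fixed orthogonal operator acts on a Gaussian space. For $h\in\ell^2$, the series $\hat h(x)=\sum_ih_ix_i$ converges $\mu$-a.e.\ and in $L^2(\mu)$. These variables are centred and jointly Gaussian, with $\mu(\hat h\hat k)=\sigma^2\langle h,k\rangle$.

\begin{lem}\label{rotation}
Let $O$ be an orthogonal operator on $\ell^2$. The map $x\mapsto Ox$, defined $\mu$-a.e.\ by $(Ox)_j=\sum_iO(j,i)x_i$, preserves $\mu$. The map $f\mapsto f\circ O$ is an isometry of $\X_r$, and
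\begin{equation}\label{chain}
\nabla(f\circ O)(x)=O^*\nabla f(Ox).
\end{equation}
\end{lem}

\begin{proof}
The rows of $O$ are orthonormal, so the $(Ox)_j$ are independent centred Gaussians of variance $\sigma^2$. Let $f\in\cC$, and let $O_n$ be $O$ with the columns $|i|_1>n$ set to zero. Then $f\circ O_n\in\cC$, with gradient $O_n^*\nabla f(O_nx)$. Only finitely many rows are involved, so bounded convergence gives $f\circ O\in\X_r$ and \eqref{chain}. Hence $|f\circ O|_{\X_r}=|f|_{\X_r}$, and both identities extend to $\X_r$ by density.
\end{proof}

\begin{prop}\label{invariance}
The measure $\mu$ is invariant for $(P_t)_{t\geq0}$. Each $P_t$ is a contraction on $\X_r$, and for $f\in\X_r$
\begin{equation}\label{gradient}
\nabla P_tf(x)=\E\big[O_t^*\nabla f(O_tx)\big],\qquad\cA(P_tf)\leq\cA(f).
\end{equation}
\end{prop}

\begin{proof}
By \eqref{matrix} and Fubini's theorem, $Y(t,x)=O_tx$ holds $\mathbb P\otimes\mu$-a.e. Thus $P_tf=\E[f\circ O_t]$, and $\mu$ is invariant because almost every $O_t$ preserves it. For $f\in\X_r$, the function $f\circ O_t$ is a random element of the separable space $\X_r$, of constant norm $|f|_{\X_r}$. Its mean therefore lies in $\X_r$, and the expectation commutes with the bounded operator $\nabla:\X_r\to L^2(\mu;\ell^2)$. The remaining claims follow from \eqref{chain} and Jensen's inequality.
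\end{proof}

\section{Ergodicity}\label{ergodicity}

We can now prove the main theorem. The outer inequality in \eqref{rate}, with its consequences for variance and entropy, is \cite[Corollary 7.2]{INZ}.

\begin{thm}\label{main}
For all $r>0$, $t>0$ and $f\in\X_r$ with $\cB(f)<\infty$,
\begin{equation}\label{rate}
\sum_i\mu|\partial_iP_tf|^2\leq R_t(f):=\min\Big\{\cA(f)^2,\ \frac{A^N}{t^{N/2}}\cB(f)^2\Big\}
\leq\frac{A^{N/2}}{t^{N/4}}\cA(f)\cB(f).
\end{equation}
Furthermore,
\begin{equation}\label{var}
\mu(P_tf-\mu f)^2\leq\sigma^2R_t(f),\qquad
\mu\Big((P_tf)^2\log\frac{(P_tf)^2}{\mu(P_tf)^2}\Big)\leq2\sigma^2R_t(f).
\end{equation}
\end{thm}

\begin{proof}
Expanding $\nabla f=\sum_j(\partial_jf)\delta_j$ in \eqref{gradient}, we have
\[
\nabla P_tf=\sum_jv_j,\qquad v_j(x)=\E\big[\partial_jf(O_tx)\,O_t^*\delta_j\big].
\]
The sum and the expectation may be exchanged in $L^2(\mu;\ell^2)$, because $|O_t^*\delta_j|=1$ and $\cB(f)<\infty$. For $\mu$-a.e.\ $x$ and every $h\in\ell^2$, the Cauchy-Schwarz inequality and \eqref{heat} give
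\[
\langle v_j(x),h\rangle^2=\Big(\E\big[\partial_jf(O_tx)\,Y_j(t,h)\big]\Big)^2\leq P_t|\partial_jf|^2(x)\;\kappa_t|h|^2.
\]
Thus $|v_j|^2\leq\kappa_tP_t|\partial_jf|^2$, and by invariance $\mu|v_j|^2\leq\kappa_t\,\mu|\partial_jf|^2$. The triangle inequality now yields
\[
\cA(P_tf)\leq\sqrt{\kappa_t}\;\cB(f).
\]
Together with \eqref{kernel} and $\cA(P_tf)\leq\cA(f)$, this proves the first inequality in \eqref{rate}. The second holds because the minimum of two numbers is at most their geometric mean. Finally, \eqref{var} follows on applying \eqref{gross} to $P_tf$.
\end{proof}

\begin{rem}\label{optimal}
The rate $t^{-N/2}$ is optimal. Take $f(x)=x_0^2$, for which $\cB(f)=2\sigma$. By \eqref{matrix} and \eqref{heat}, $P_tf(x)=\sum_ip_t(i,0)x_i^2$. Hence for $t\geq1$
\[
\mu(P_tf-\mu f)^2=2\sigma^4\sum_ip_t(i,0)^2=2\sigma^4\kappa_{2t}\geq2c\sigma^4(2t)^{-N/2}.
\]
In particular there is no spectral gap, either in $L^2(\mu)$ or in $\X_r$.
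\end{rem}

As in \cite[Proposition 7.4]{INZ}, convergence extends by density. Let $\Psi(s)=s^2\log(1+s^2)$, and give the Orlicz space $L_\Psi(\mu)$ the norm $\|f\|_\Psi=\inf\{\lambda>0:\mu\Psi(f/\lambda)\leq1\}$.

\begin{cor}\label{orlicz}
As $t\to\infty$, we have $|P_tf-\mu f|_{\X_r}\to0$ for every $f\in\X_r$, and $\|P_tf-\mu f\|_\Psi\to0$ for every $f\in L_\Psi(\mu)$.
\end{cor}

\begin{proof}
For $f\in\cC$ the first claim is contained in Theorem \ref{main}. So is the second, because $\Psi(s)\leq s^4$ gives
\[
\|P_tf-\mu f\|_\Psi^4\leq\mu(P_tf-\mu f)^4\leq4\|f\|_\infty^2\,\mu(P_tf-\mu f)^2.
\]
The operators $P_t$ are contractions on both spaces, by Proposition \ref{invariance} and the convexity of $\Psi$. It remains to note that $\cC$ is dense in both. For $L_\Psi(\mu)$, bounded functions are dense since $\Psi(2s)\leq16\Psi(s)$, and they can be approximated in $L^4(\mu)$ by elements of $\cC$.
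\end{proof}

\section{Symmetry in Sobolev spaces}\label{symmetry}

It is a familiar principle that a Stratonovich flow is inverted by running its noise backwards (see \cite{Kun} for finite dimensions). In our setting this can be checked directly.

\begin{lem}\label{reversal}
For each $t\geq0$, the matrices $O_t$ and $O_t^*$ have the same law.
\end{lem}

\begin{proof}
The process $e^{Nb^2t}Y(t,\delta_i)$ solves \eqref{sde} with the drift removed. Picard iteration therefore gives, in $L^2(\mathbb P)$,
\[
O_t(j,i)=e^{-Nb^2t}\sum_{n\geq0}b^n\sum_{i=i_0\sim\dots\sim i_n=j}\ \int_{0<s_1<\dots<s_n<t}dW_{i_0i_1}(s_1)\cdots dW_{i_{n-1}i_n}(s_n).
\]
Divide $[0,t]$ into equal intervals. As the mesh tends to zero, each iterated integral is the $L^2(\mathbb P)$ limit of the sum of products of increments over strictly increasing $n$-tuples of intervals.

The family $\widetilde W_{kl}(s)=W_{lk}(t)-W_{lk}(t-s)$, $0\leq s\leq t$, has the same law as $W$. The increment of $\widetilde W_{kl}$ over $[u,v]$ is that of $W_{lk}$ over $[t-v,t-u]$. So replacing $W$ by $\widetilde W$ turns the integral for the path $(i_0,\dots,i_n)$ into the integral for $(i_n,\dots,i_0)$. It therefore turns $O_t(j,i)$ into $O_t(i,j)$, for all $i,j$ simultaneously.
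\end{proof}

\begin{prop}\label{selfadjoint}
The operators $P_t$ are symmetric for the form $\mu(fg)$ on $L^2(\mu)$ and for the form $\mu\langle\nabla f,\nabla g\rangle$ on $\X_r$. The semigroup is strongly continuous on both spaces.
\end{prop}

\begin{proof}
Let $O$ be orthogonal. The identity $\hat h\circ O=\widehat{O^*h}$ holds for finitely supported $h$, and so for all $h\in\ell^2$ by continuity. Taking $h=O\delta_j$ shows that $O^*(Ox)=x$ for $\mu$-a.e.\ $x$. Let $(\cdot,\cdot)$ denote either form. By Lemma \ref{rotation} it is preserved under composition with $O$, whence $(f\circ O,g)=(f,g\circ O^*)$. Put $O=O_t$ and take expectations. By Lemma \ref{reversal}, we obtain $(P_tf,g)=(f,P_tg)$.

For $f\in\cC$, continuity of paths gives $P_tf\to f$ pointwise and boundedly as $t\to0$. Strong continuity on $L^2(\mu)$ follows by density. If $f\in\X_r$, then in addition $|P_tf|_{\X_r}\leq|f|_{\X_r}$. This bound implies first weak convergence in $\X_r$, and then convergence in norm.
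\end{proof}

The key estimate of \cite{INZ}, Lemma 7.1 there, now also reduces to \eqref{heat}.

\begin{cor}\label{single}
For $f\in\X_r$, $i\in\Z^N$ and $t>0$,
\[
\mu|\partial_iP_tf|^2\leq\sum_jp_t(i,j)\,\mu|\partial_jf|^2\leq\frac{A^N}{t^{N/2}}\cA(f)^2.
\]
\end{cor}

\begin{proof}
Apply Jensen's inequality to \eqref{gradient}, then use the fact that $O_t$ preserves $\mu$, and then Lemma \ref{reversal}. This gives
\[
\mu|\partial_iP_tf|^2\leq\int\E\big[(O_t^*\nabla f(x))_i^2\big]\,\mu(dx)=\int\E\big[(O_t\nabla f(x))_i^2\big]\,\mu(dx).
\]
Now use \eqref{heat} with $h=\nabla f(x)$, followed by \eqref{kernel}.
\end{proof}

This power of $t$ is again optimal. For $g=P_t(x_0^2)$, the formula in Remark \ref{optimal} gives $\mu|\partial_0P_tg|^2=4\sigma^2\kappa_{2t}^2=\kappa_{2t}\cA(g)^2$.

\section{Liggett-Nash-type inequalities}\label{nash}

The passage from algebraic decay to an inequality of Nash type is classical. We include the argument, which is essentially that of \cite[Theorem 2.2]{Lig} and \cite[Section 8]{INZ}. Here $\cL$ denotes the generator of $(P_t)_{t\geq0}$ in $L^2(\mu)$, and $\mathcal D(\cL)$ its domain.

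\begin{thm}\label{LN}
Let $f\in\X_r\cap\mathcal D(\cL)$ with $\cB(f)<\infty$, and put $\mathcal E(f)=\mu(f(-\cL f))$. Then
\begin{align}
\mu(f-\mu f)^2&\leq4\,\mathcal E(f)^{\frac N{N+4}}\big(\sigma^2A^{N/2}\cA(f)\cB(f)\big)^{\frac4{N+4}},\label{LN1}\\
\mu(f-\mu f)^2&\leq4\,\mathcal E(f)^{\frac N{N+2}}\big(\sigma^2A^{N}\cB(f)^2\big)^{\frac2{N+2}}.\label{LN2}
\end{align}
If $\cL f\in\X_r$, so that the right-hand side below is defined, then also
\begin{equation}\label{LN3}
\cA(f)^{2+\frac4N}\leq2^{2+\frac2N}A^2\,\cB(f)^{\frac4N}\sum_i\mu\big(\partial_if\,\partial_i(-\cL f)\big).
\end{equation}
\end{thm}

\begin{rem}
Inequalities \eqref{LN1} and \eqref{LN3} are those of \cite[Theorem 8.1]{INZ}, with explicit constants. The constant in the first is stated there uniformly in $r$, but it must be allowed to depend on $r$. Indeed, for $f=x_0^2/r$ the variance and $\mathcal E(f)$ are independent of $r$ by scaling, while $\cA(f)\cB(f)=4/(br)$. So the factor $\sigma^2=r/b$ in \eqref{LN1} cannot be omitted.
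\end{rem}

\begin{proof}[Proof of Theorem \ref{LN}]
We may assume that $\mu f=0$ and $f\neq0$. We work with the mean zero functions, either in $L^2(\mu)$ or in $\X_r$ with the norm $\cA$. On such functions $\cA$ is equivalent to $|\cdot|_{\X_r}$, by \eqref{gross}. Write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product in either case.

By Proposition \ref{selfadjoint}, $(P_t)_{t\geq0}$ is a strongly continuous semigroup of self-adjoint contractions on both spaces. If $\cL f\in\X_r$, the identity $P_tf-f=\int_0^tP_s\cL f\,ds$ shows that $f$ lies in the domain of the generator in the second space too.

Suppose that $\|P_tf\|^2\leq\Phi t^{-\theta}$ for all $t>0$. The spectral theorem and the bound $1-e^{-2t\lambda}\leq2t\lambda$ give
\[
\|f\|^2\leq2t\,(f,-\cL f)+\Phi t^{-\theta}.
\]
Choosing $t=(2\Phi/\|f\|^2)^{1/\theta}$, we find
\begin{equation}\label{abstract}
\|f\|^{2+\frac2\theta}\leq4(2\Phi)^{\frac1\theta}(f,-\cL f),
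\end{equation}
and in particular $\|f\|^2\leq4(f,-\cL f)^{\frac{\theta}{1+\theta}}\Phi^{\frac1{1+\theta}}$.

In $L^2(\mu)$, Theorem \ref{main} allows $\theta=N/4$ with $\Phi=\sigma^2A^{N/2}\cA(f)\cB(f)$, and $\theta=N/2$ with $\Phi=\sigma^2A^N\cB(f)^2$. These choices give \eqref{LN1} and \eqref{LN2}. For the norm $\cA$ it allows $\theta=N/2$ with $\Phi=A^N\cB(f)^2$, and then \eqref{abstract} is \eqref{LN3}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ber} C. Bernardin, \emph{Homogenization results for a linear dynamics in random Glauber type environment}, arXiv:1105.0495.

\bibitem{BZ} L. Bertini and B. Zegarli\'nski, \emph{Coercive inequalities for Kawasaki dynamics. The product case}, Markov Process. Related Fields \textbf{5} (1999), 125--162.

\bibitem{CCR} J.-R. Chazottes, P. Collet and F. Redig, \emph{Coupling, concentration inequalities and stochastic dynamics}, J. Math. Phys. \textbf{49} (2008), 125214; arXiv:0708.2152.

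\bibitem{DZ} G. Da Prato and J. Zabczyk, \emph{Stochastic Equations in Infinite Dimensions}, Cambridge University Press, 1992.

\bibitem{Deu} J.-D. Deuschel, \emph{Algebraic $L^2$ decay of attractive critical processes on the lattice}, Ann. Probab. \textbf{22} (1994), 264--283.

\bibitem{GKR} C. Giardin\`a, J. Kurchan and F. Redig, \emph{Duality and exact correlations for a model of heat conduction}, J. Math. Phys. \textbf{48} (2007), 033301.

\bibitem{Gro} L. Gross, \emph{Logarithmic Sobolev inequalities}, Amer. J. Math. \textbf{97} (1975), 1061--1083.

\bibitem{GY} C. Gu and L. Yang, \emph{Relaxation to equilibrium of conservative dynamics II: non-gradient exclusion processes}, arXiv:2509.20797.

\bibitem{INZ} J. Inglis, M. Neklyudov and B. Zegarli\'nski, \emph{Ergodicity for infinite particle systems with locally conserved quantities}, arXiv:1002.0282.

\bibitem{JLQY} E. Janvresse, C. Landim, J. Quastel and H.-T. Yau, \emph{Relaxation to equilibrium of conservative dynamics I: zero-range processes}, Ann. Probab. \textbf{27} (1999), 325--360.

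\bibitem{Kun} H. Kunita, \emph{Stochastic Flows and Stochastic Differential Equations}, Cambridge University Press, 1990.

\bibitem{LY} C. Landim and H.-T. Yau, \emph{Convergence to equilibrium of conservative particle systems on $\Z^d$}, Ann. Probab. \textbf{31} (2003), 115--147.

\bibitem{Lig} T. M. Liggett, \emph{$L_2$ rates of convergence for attractive reversible nearest particle systems: the critical case}, Ann. Probab. \textbf{19} (1991), 935--959.

\bibitem{MZ} S. Mehta and B. Zegarli\'nski, \emph{Dissipative dynamics for infinite lattice systems}, arXiv:2311.08264.

\bibitem{Oli} R. I. Oliveira, \emph{On the convergence to equilibrium of Kac's random walk on matrices}, arXiv:0705.2253.

\end{thebibliography}

\end{document}
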